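# Conservation Laws and Chaos of Atom-Molecule Bose Gases in a Double-Well Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that coherent atom-molecule conversion destroys integrability in a double well. For every particle number $N$ and every nonzero conversion strength, a conserved operator of degree $d\le N-2$ in the creation and annihilation operators is a polynomial of degree at most $d/3$ in the Hamiltonian. This holds for any interatomic interaction and any connected set of wells, and the range of $d$ is optimal up to a factor of two. We also prove that the mean-field dynamics of the double well has Smale horseshoes for almost all parameters above an explicit threshold. For the parameters used in earlier simulations, it has them whenever $\sqrt N g/J_a\ge4$, including the regime previously regarded as regular. An exact sum rule excludes exponential localization of the population imbalance at large $N$.

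## I. Introduction

Cold atoms make it possible to ask how small an isolated quantum system can be and still thermalize. A compact test case is a Bose gas in a double well, with coherent conversion of atom pairs into molecules. Motohashi [1] diagonalized this four-mode model for about forty particles. When conversion competes with tunneling, that work found Wigner level statistics, relaxation to microcanonical values, and agreement with the eigenstate thermalization hypothesis (ETH) [2]. It interpreted the Poisson statistics at weak and strong conversion as regular motion. It also reported exponentially localized eigenstates in the chaotic regime.

The mean-field equations are those of the quadratic optical dimer, for which Bang, Christiansen and Clausen reported chaotic trajectories [3]. We know of no proof of chaos in this system, or of the absence of further quantum conservation laws.

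Rigorous tests of quantum nonintegrability have been developed since Shiraishi's work on spin chains [4,5], and now cover bosonic chains [6] and the Holstein model [7]. They exclude sums of local operators whose range is at most half the length of the chain. They therefore say nothing about two sites.

In this paper the particle number takes the role of the chain length. We classify all conserved operators of degree at most $N-2$, without assuming locality (Theorem 1). We then prove mean-field chaos, at explicit couplings (Theorem 2) and for almost all parameters above a threshold (Theorem 3). We do not prove ETH itself.

The first proof combines leading symbols, as used for centralizers in the Weyl algebra [8], with obstructions in complex time, in the tradition of Kozlov and Ziglin [9]. The second uses the saddle-center mechanism of Lerman and Koltsova [10,11]. The new step there is to verify its hypothesis without perturbation theory.

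## II. Model

### A. Hamiltonian

For a finite set of at least two wells, let

$$
\hat H=\sum_j\Big[\Delta b_j^\dagger b_j+\frac U2a_j^{\dagger2}a_j^2-g\big(b_j^\dagger a_j^2+a_j^{\dagger2}b_j\big)\Big]-\sum_{i<j}\big[J^a_{ij}a_i^\dagger a_j+J^b_{ij}b_i^\dagger b_j+{\rm h.c.}\big].\tag{1}
$$

All coefficients are real. The number $\hat N=\sum_j(a_j^\dagger a_j+2b_j^\dagger b_j)$ is conserved, and $\mathcal H_N$ denotes the $N$-particle space. The model of Ref. [1] has two wells $L,R$, with tunneling strengths $J_a,J_b$. Its simulations use

$$J_a=1,\qquad J_b=\tfrac12,\qquad \Delta=-1.\tag{2}$$

### B. Mean-field dynamics

Put $\gamma=\sqrt Ng$ and $\Lambda=NU$. For the double well, the amplitudes are normalized by $\sum_j(|a_j|^2+2|b_j|^2)=1$ and obey

$$
i\dot a_L=-J_aa_R+\Lambda|a_L|^2a_L-2\gamma b_L\bar a_L,\qquad
i\dot b_L=-J_bb_R+\Delta b_L-\gamma a_L^2,\tag{3}
$$

together with the equations for $L\leftrightarrow R$. We consider this flow modulo the global phase and write $E$ for the energy per particle. We also set

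$$\mu=\tfrac12(\Delta-J_b),\qquad \delta=J_a+\mu,\qquad \gamma_c=|J_a|+|\mu|.$$

For the parameters (2), $\delta=1/4$ and $\gamma_c=7/4$.

## III. Conserved quantities

**Theorem 1.** *Let $g\ne0$, and let the bonds with $J^a_{ij}\neq0$ connect all wells. Let $Q$ be a number-conserving polynomial of degree $d\le N-2$ in the creation and annihilation operators. If $Q$ commutes with $\hat H$ on $\mathcal H_N$, then $Q=f(\hat H)$ on $\mathcal H_N$, where $f$ is a polynomial of degree at most $d/3$.*

The bound on $\deg f$ is essential, because every matrix that commutes with a nondegenerate $\hat H$ is some polynomial in $\hat H$.

The conclusion fails at $d=2N$. Monomials that annihilate and recreate all $N$ particles span every operator on $\mathcal H_N$, and so give at least $\dim\mathcal H_N$ independent conserved operators. It also fails at $g=0$, where the molecule number is conserved.

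### A. Reduction to leading symbols

**Lemma 1.** *A number-conserving polynomial of degree at most $N$ that vanishes on $\mathcal H_N$ is divisible by $\hat N-N$.*

*Proof.* Let $c$ be the list of annihilation operators and $\hat n$ the list of occupation numbers. Let $\mathsf w$ be the list of weights, 1 for atoms and 2 for molecules. The polynomial is a sum of terms $c^{\dagger\kappa}P(\hat n)c^{\kappa'}$, where the multi-indices $\kappa,\kappa'$ have disjoint supports and $\mathsf w\cdot\kappa=\mathsf w\cdot\kappa'$.

Different terms shift the occupations differently, so each vanishes separately. Thus $P(n)=0$ for all nonnegative integer vectors with $\mathsf w\cdot n=K$, where $K=N-\mathsf w\cdot\kappa$. Since $|\kappa|+|\kappa'|\ge\mathsf w\cdot\kappa$, we have $2\deg P\le K$.

Use $\mathsf w\cdot n=K$ to eliminate one atomic occupation. The resulting polynomial has degree at most $\lfloor K/2\rfloor$. It vanishes at all nonnegative integer points with coordinate sum at most $\lfloor K/2\rfloor$, so it is zero. Hence $\mathsf w\cdot n-K$ divides $P$. Finally, $c^{\dagger\kappa}(\hat N-K)=(\hat N-N)c^{\dagger\kappa}$. ∎

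Since $[Q,\hat H]$ has degree at most $d+2$, it vanishes modulo $\hat N-N$. We work modulo $\hat N-N$ from now on.

Define the *order* of a monomial as its total degree if $U=0$, and as its number of annihilation operators if $U\ne0$. The *symbol* of an operator is its part of highest order, regarded as a polynomial in independent complex variables $a_j,\bar a_j,b_j,\bar b_j$. At leading order, commutators become Poisson brackets, with $\{a_j,\bar a_j\}=\{b_j,\bar b_j\}=1$.

The symbol of $\hat H$ is $H^0=\sum_jh_j$, where

$$
h=-g(\bar ba^2+b\bar a^2)\quad(U=0),\qquad h=a^2\big(\tfrac U2\bar a^2-g\bar b\big)\quad(U\ne0).
$$

In both cases, commutation with $\hat H$ raises the order by at most one. Commutation with a tunneling term does not raise it.

Put $N_j=\bar a_ja_j+2\bar b_jb_j$. The symbol of $\hat N-N$ is the irreducible polynomial $\sum_jN_j$. Hence the order of an operator can be lowered exactly when its symbol vanishes on the cone $\mathcal C=\{\sum_jN_j=0\}$.

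Choose a representative of $Q$ of minimal order $e$, with symbol $F$. Then

$$\{F,H^0\}=0\quad\text{on }\mathcal C.\tag{4}$$

We will show that $F$ is a polynomial in $H^0$ on $\mathcal C$.

### B. Uncoupled wells

A prime denotes the derivative along the flow $f'=\{f,H^0\}$, in complex time $z$. The wells evolve independently under this flow.

**The case $U=0$.** In one well, $n=\bar aa$ satisfies

$$
n'^2=4h^2+8g^2n^2(n-N_j),\qquad \frac{a'}a=\frac{n'/2+h}{n},\qquad \frac{\bar a'}{\bar a}=\frac{n'/2-h}{n}.\tag{5}
$$

For generic $(N_j,h)$, the function $n$ is elliptic, with one double pole per period cell, which we place at $z=0$. All four variables are meromorphic, with poles only there. Both $a$ and $\bar a$ have simple poles and are multiplied by constants under the periods. The function $a$ has one zero $z_0$ per cell, at $(n,n')=(0,2h)$.

Generically, no nonzero multiple of $z_0$ is a period. Otherwise, by analytic continuation, $z_0$ would have the same finite order on every smooth curve in the connected family (5). But the tangent $n'=2h$ at $z_0$ meets the cubic again at $n=N_j$. So $z_0$ has order three exactly when $N_j=0$, a contradiction.

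Let $P$ be a one-well polynomial of charge $\kappa$, where $a,b,\bar a,\bar b$ have charges $1,2,-1,-2$. Along a generic solution, $Pa^{-\kappa}$ is elliptic. Suppose that $P$ is entire and not identically zero. The residues of the elliptic function $P'/P$ sum to zero, so $P$ has no zeros and is an exponential. Abel's theorem, applied to $Pa^{-\kappa}$, then makes $\kappa z_0$ a period. Therefore $\kappa=0$ and $P$ is constant.

Now decompose $F$ according to its charges in all wells. Each component satisfies (4). Evaluate one component on generic solutions with $\sum_jN_j=0$, using a separate time $z_j$ in each well.

By (4), the result is invariant under a common shift of the times. Such a shift moves $z_j$ away from a pole while the other wells remain regular. The result is therefore entire in $z_j$. By the preceding paragraph, it vanishes unless all charges are zero, and it is then constant.

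One-well polynomials of charge zero are generated by $N_j,h_j,n_j,n_j'$. By (5), they are combinations of $n_j^r$ and $n_j^rn_j'$ with coefficients polynomial in $N_j,h_j$. These functions of $z_j$ are linearly independent. We conclude that, on $\mathcal C$, $F$ is a polynomial in the $N_j$ and $h_j$.

**The case $U\ne0$.** On a dense set in each well, introduce coordinates $(p,s,N_j,\phi)$ by

$$
\bar a=e^\phi\cosh s,\qquad a=\frac{pe^{-\phi}}{\sinh s},\qquad \bar b=\frac{Ue^{2\phi}}{2g},\qquad b=\frac{N_j-p\coth s}{2\bar b}.\tag{6}
$$

They are canonical, because $a\,d\bar a+b\,d\bar b=p\,ds+N_j\,d\phi$. We have $h=Up^2/2$, so $s'=-Up$ and the other coordinates are constant.

Expand $F$ in powers of $e^{-s_j}$ for ${\rm Re}\,s_j>0$. Equation (4) multiplies the coefficient of $e^{-\sum m_js_j}$ by $U\sum m_jp_j$. Hence, on $\mathcal C$, $F$ is independent of all $s_j$. It is a polynomial in $p_j,N_j,e^{\pm\phi_j}$.

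In both cases, $F$ is even on $\mathcal C$ under each sign change $(a_j,\bar a_j)\to-(a_j,\bar a_j)$. In the coordinates (6), this change is $s_j\to s_j+i\pi$.

### C. Interwell tunneling

Decompose $Q$ according to its parities under these sign changes. By the last observation, all components except the totally even one can be taken to have order at most $e-1$. The atomic tunneling terms are the only terms of $\hat H$ that are not totally even.

Fix a bond with $J^a_{ij}\neq0$, and take the component of $[Q,\hat H]=0$ that is odd in exactly the wells $i$ and $j$. At order $e$ it gives

$$\{V,F\}=\{G,H^0\}\quad\text{on }\mathcal C,\qquad V=\bar a_ia_j+a_i\bar a_j,\tag{7}$$

for some polynomial $G$. Along a solution, the right side is the derivative of a meromorphic function. Its residues therefore vanish.

Write $F_{N_j}$ and $F_{h_j}$ for the partial derivatives of $F$, with $F_{h_j}=\partial_{p_j}F/(Up_j)$ when $U\ne0$. They are constant along solutions. In both cases,

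$$\{a_j,F\}=F_{N_j}a_j+F_{h_j}a_j',\qquad \{\bar a_j,F\}=-F_{N_j}\bar a_j+F_{h_j}\bar a_j'.$$

With $\xi=F_{N_j}-F_{N_i}$ and $\chi=F_{h_i}-F_{h_j}$, this gives

$$\{V,F\}=a_j(\xi\bar a_i+\chi\bar a_i')+\bar a_j(-\xi a_i+\chi a_i')+F_{h_j}V'.\tag{8}$$

Choose a solution for which $a_j$ has its simple pole at $z=0$, while the other wells are regular there.

- If $U\ne0$, then $\bar a_j$ has no pole, and only the first term of (8) has a residue.
- If $U=0$, a phase rotation of well $j$ multiplies the first two residues by reciprocal factors without changing $\xi$ or $\chi$. So they vanish separately.

In either case $\xi\bar a_i+\chi\bar a_i'=0$ at $z=0$. The time origin of well $i$ is arbitrary, and $\bar a_i$ is not an exponential. Hence $\xi=\chi=0$.

Since the bonds connect all wells, $F$ does not depend on the $N_j$ on $\mathcal C$, and it depends on the $h_j$ only through their sum. For $U=0$, it is thus a polynomial in $H^0$.

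For $U\ne0$, we have obtained

$$F=\sum_\kappa f_\kappa(H^0)\prod_j\bar b_j^{\kappa_j},\qquad \sum_j\kappa_j=0,$$

with polynomials $f_\kappa$. The exponents are integers because shifting both $\phi_j$ and $s_j$ by $i\pi$ leaves the point (6) unchanged. Each term is a charge component of $F$, and hence a polynomial on $\mathcal C$.

If $\kappa\ne0$, clear the denominators and set $\bar b_j=0$ wherever $\kappa_j<0$. Then $f_\kappa(H^0)$ vanishes on this part of $\mathcal C$ whenever the remaining $\bar b_i$ are nonzero. There $H^0$ takes every value, since we can satisfy $\sum_j N_j=0$ by adjusting some $b_i$, on which $H^0$ does not depend. Thus $f_\kappa=0$.

By homogeneity, $F$ is a multiple of $(H^0)^k$ for some $k$. Subtracting the same multiple of $\hat H^k$ lowers the order of $Q$, and induction gives $Q=f(\hat H)$.

For $U=0$ we have $3k=e\le d$. For $U\ne0$, a number-conserving monomial with $e$ annihilation operators has at least $e/2$ creation operators, so $2k=e\le2d/3$. This proves Theorem 1. ∎

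## IV. Chaos

We now consider the double well. Set

$$a_{L,R}=e^{-i\mu t}(A\pm\alpha),\qquad b_{L,R}=e^{-2i\mu t}(B\pm\beta).$$

The purely molecular states $A=\alpha=0$ are invariant under (3). They perform Josephson oscillations $\Gamma_\epsilon=\{|\beta|=\epsilon\}$, with frequency $2J_b$ and energy $E=\mu+4J_b\epsilon^2$.

We call the flow *chaotic* if, for all sufficiently small $\epsilon>0$, the orbit $\Gamma_\epsilon$ is hyperbolic within its energy surface and has a transverse homoclinic orbit there. By the Smale–Birkhoff theorem [12], each of these energy surfaces then contains a horseshoe and has positive topological entropy.

**Theorem 2.** *For the parameters (2) and $U=0$, the flow is chaotic for every $\gamma\ge4$.*

The relaxation simulations of Ref. [1] were made at $\gamma=4$. Its example of recovered regularity was $\gamma=30$.

### A. Dissociation orbit

Let $\gamma>\gamma_c$, with the other parameters arbitrary. On the invariant set $\alpha=\beta=0$,

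$$i\dot A=-\delta A+\Lambda|A|^2A-2\gamma B\bar A,\qquad i\dot B=-\gamma A^2.$$

Modulo the phase, $A=0$ is a saddle with exponents $\pm k$, where $k^2=\gamma^2-\delta^2$.

In terms of $Z=B\bar A^2/|A|^2$, the rest of its energy level is

$$2\gamma\,{\rm Re}Z+\delta=\tfrac14\Lambda(1-4|Z|^2),\qquad |Z|<\tfrac12.$$

This is a regular circular arc or segment, meeting $|Z|=1/2$ transversally at both ends. It is therefore a homoclinic loop. It avoids $B=0$ unless $\Lambda=4\delta$. We choose $A(0)>0$ and $B(0)$ real, so that reversing time conjugates $A$ and $B$.

The linearized antisymmetric motion along the loop is

$$
\begin{aligned}
i\dot\alpha&=(J_a-\mu)\alpha+\Lambda(2|A|^2\alpha+A^2\bar\alpha)-2\gamma(B\bar\alpha+\bar A\beta),\\
i\dot\beta&=2J_b\beta-2\gamma A\alpha.
\end{aligned}\tag{9}
$$

Write $\alpha=x+iy$, $\beta=u+iv$ and $\psi=(x,y,u,v)$. Equation (9) preserves the symplectic form $dx\wedge dy+du\wedge dv$. It is also invariant under the reflection $(\alpha,\beta)(t)\mapsto(\bar\alpha,\bar\beta)(-t)$.

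The coefficients converge exponentially as $t\to\infty$. The limiting exponents are $\pm2iJ_b$ and $\pm k'$, where $k'^2=\gamma^2-(J_a-\mu)^2>0$. Hence there is one decaying solution $\psi_s$, up to scale. The solutions bounded for $t\ge0$ form its three-dimensional symplectic complement $\mathcal E^s$. On $\mathcal E^s$ we define

$$\zeta(\psi)=\lim_{t\to\infty}e^{2iJ_bt}\beta(t)=\beta(0)+2i\gamma\int_0^\infty e^{2iJ_bt}A\alpha\,dt.\tag{10}$$

Normalize $\psi_s(0)=(x_s,y_s,u_s,v_s)$ to unit length. Define solutions $\psi_e,\psi_o$ by

$$\psi_e(0)=(v_s,0,-y_s,0),\qquad \psi_o(0)=(0,u_s,0,-x_s).$$

They lie in $\mathcal E^s$ and are respectively even and odd under the reflection. Put

$$\mathcal D={\rm Re}\,\big[\overline{\zeta(\psi_e)}\,\zeta(\psi_o)\big].$$

### B. Criterion for chaos

The following lemma adapts the argument of Refs. [10,11].

**Lemma 2.** *If $\gamma>\gamma_c$, $J_b\ne0$, $\Lambda\ne4\delta$ and $\mathcal D\ne0$, the flow is chaotic.*

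*Proof.* Fix the phase by $B>0$. Then $(A,\alpha,\beta)$ are coordinates on a double cover of the reduced phase space, in a region containing the loop. Passing to this cover does not affect the entropy.

A small disc in $\{A=\alpha=0\}$ is normally hyperbolic, and the flow on it is a rotation. Its stable and unstable manifolds $W^{s,u}$ are therefore smooth, with smooth asymptotic projections $\pi^{s,u}$ onto the disc [13]. The orbits $\Gamma_\epsilon$ are hyperbolic, and $E=\mu+4J_b|\pi^{s,u}|^2$ on $W^{s,u}$.

Take a section transverse to the loop at $t=0$, with coordinates $(E,\alpha,\beta)$. In this section, $W^{s,u}$ are graphs over hypersurfaces $M^{s,u}\subset\mathbb R^4$. Their tangent spaces are $\mathcal E^s$ and its reflection.

These tangent spaces differ. Otherwise $\psi_s$ would be even or odd, and $\psi_e$ or $\psi_o$ would vanish. Thus $Y=M^s\cap M^u$ is locally a surface, tangent to $\psi_e$ and $\psi_o$.

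A point of $Y$ gives a homoclinic orbit exactly when $\Phi=|\pi^s|^2-|\pi^u|^2$ vanishes there. The differential of $\pi^s$ is $\zeta$, up to a phase. So the quadratic part of $\Phi$ is

$$|\zeta(c_e\psi_e+c_o\psi_o)|^2-|\zeta(c_e\psi_e-c_o\psi_o)|^2=4\mathcal Dc_ec_o.$$

By the Morse lemma, the zero set consists of two curves tangent to $\psi_e$ and $\psi_o$. Since $\zeta(\psi_e)$ and $\zeta(\psi_o)$ are nonzero, $|\pi^s|$ increases with nonzero derivative along each half-curve. Every small $\Gamma_\epsilon$ therefore has homoclinic points.

At such a point, a vector tangent to both $W^s(\Gamma_\epsilon)$ and $W^u(\Gamma_\epsilon)$ within the section is tangent to $Y$. It is annihilated by $d\Phi$, so it lies along the curve. It is also annihilated by $d|\pi^s|$, so it is zero. The intersection is transverse. ∎

### C. Proof of Theorem 2

Take the parameters (2), with $\Lambda=0$ and $\gamma\ge4$. It remains to show that $\mathcal D\neq0$. Put

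$$\tau=kt,\qquad S={\rm sech}\,\tau,\qquad T=\tanh\tau,\qquad \omega=1/k,$$

so that $\omega^2\le0.063$ and $\omega\le0.251$. The loop is $A=kS/(\sqrt2\gamma)$, $B=(-\delta+ikT)/(2\gamma)$. With primes now denoting $d/d\tau$, Eq. (9) becomes

$$
\begin{aligned}
x'&=-Tx-\sqrt2Sv+\tfrac32\omega y,& v'&=\sqrt2Sx-\omega u,\\
y'&=Ty+\sqrt2Su-2\omega x,& u'&=-\sqrt2Sy+\omega v.
\end{aligned}
$$

Make the symplectic change of variables

$$\ell=Sx+\sqrt2Tv,\quad \theta=Sy-\frac{Tu}{\sqrt2},\quad m=\sqrt2Ty+Su,\quad r=Sv-\frac{Tx}{\sqrt2}.$$

Then $\ell'=\partial_\theta\mathsf h$, $\theta'=-\partial_\ell\mathsf h$, $m'=\partial_r\mathsf h$ and $r'=-\partial_m\mathsf h$, where

$$
\begin{aligned}
\mathsf h={}&Trm-\frac{S\ell m}{\sqrt2}-\frac{\omega ST}{\sqrt2}\Big(\frac{\theta m}2+3\ell r\Big)\\
&+\frac\omega2\Big[\frac{3+T^2}2\theta^2+\frac{1+3S^2}2\ell^2+\frac{3+S^2}4m^2+(1+3T^2)r^2\Big].
\end{aligned}\tag{11}
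$$

The Appendix shows that, for $\tau\ge0$, the decaying solution has $r>0$ and

$$\frac\ell r=L=\frac{\omega^2S\lambda}{\sqrt2},\qquad \frac\theta r=\Theta=\frac{\omega S\vartheta}{\sqrt2},\qquad \frac mr=-\omega M,\tag{12}$$

where

$$1.8\le M\le2.5,\quad -0.775\le\vartheta\le1.35,\quad T\vartheta\le0.34,\quad -2\le\lambda\le1.\tag{13}$$

For a solution in $\mathcal E^s$, subtract at each time the multiple of $\psi_s$ that makes its $r$ component zero. The remaining coordinates are $X=\ell-Lr$ and $Y=\theta-\Theta r$. Symplectic orthogonality fixes the remaining $m$ component as $LY-\Theta X$. Consequently $(X,Y)$ obeys Hamilton's equations for (11), evaluated at

$$(\ell,\theta,m,r)=(X,\,Y,\,LY-\Theta X,\,0).$$

Write $X=R\cos\chi$ and $2Y=-R\sin\chi$. Then

$$\chi'=4\mathsf h/R^2=\omega+\omega S^2\mathcal G,$$

where

$$
\begin{aligned}
\mathcal G={}&(3+2\vartheta)\cos^2\chi+\omega\Big(\lambda-\frac{T\vartheta}2\Big)\cos\chi\sin\chi-\frac{1+\omega^2T\lambda}4\sin^2\chi\\
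&+\omega^2\frac{3+S^2}4\Big(\vartheta\cos\chi+\frac{\omega\lambda}2\sin\chi\Big)^2.
\end{aligned}
$$

By (13), the mixed coefficient is at most $0.55$ in modulus. The coefficient $(1+\omega^2T\lambda)/4$ lies in $[0.218,0.27]$. The last term lies between $0$ and $0.23\cos^2\chi+0.008\sin^2\chi$. Bounding the mixed term by the arithmetic-geometric mean inequality gives

$$1.3-2.1\sin^2\chi\le\mathcal G\le6.3\cos^2\chi.\tag{14}$$

Up to positive factors, the even solution starts at $(X,Y)=(1,0)$ and the odd one at $(L^2,-\omega M+\Theta L)$. Thus $\chi_e(0)=0$. The angle $\varphi=\chi_o-\pi/2$ satisfies $|\varphi(0)|\le0.59\omega^3<0.04\omega$.

As $\tau\to\infty$, $R$ has a nonzero limit, because the equations differ from a rotation by integrable terms. Also $\sqrt2(v,u)-R(\cos\chi,\sin\chi)\to0$. Hence $\mathcal D$ is a positive multiple of $\sin(\eta_e-\eta_o)$, where

$$\eta_e=\lim_{\tau\to\infty}(\chi_e-\omega\tau),\qquad \eta_o=\lim_{\tau\to\infty}(\varphi-\omega\tau).$$

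To bound these phases we use $S^2d\tau=dT$ and

$$\int_0^1\tau\,dT=\ln2,\qquad \int_0^1\tau T\,dT=\frac12,\qquad \int_0^1\tau^2dT=\frac{\pi^2}{12}.$$

*Even phase.* Let $\chi_-$ solve $\chi_-'=\omega+\omega S^2(1.3-2.1\sin^2\chi_-)$ with $\chi_-(0)=0$. Then $\chi_e\ge\chi_-$ and $0\le\chi_-\le\omega(\tau+1.3T)$. Since $\int_0^1(\tau+1.3T)^2dT<2.69$,

$$6.3\,\omega\ge\eta_e\ge\omega(1.3-2.1\cdot2.69\,\omega^2)>0.94\,\omega.$$

*Odd phase.* By (14), $\varphi$ increases, and $\eta_o\ge-0.84\,\omega$. As long as $\varphi\le\omega(\tau+0.8T+0.04)$, the upper bound in (14) gives

$$
\varphi-\omega\tau<0.04\,\omega+6.3\,\omega^3T\int_0^1(\tau+0.8T+0.04)^2dT\le0.04\,\omega+0.77\,\omega T.
$$

Here we used that the integrand is increasing and that the integral is less than $1.93$. The assumed bound is strictly improved, so it holds for all $\tau$. Thus $\eta_o\le0.84\,\omega$.

It follows that $0<\eta_e-\eta_o\le7.14\,\omega<\pi$. Hence $\mathcal D>0$, and Lemma 2 proves Theorem 2. ∎

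## V. The influence of the interaction and the other parameters

**Theorem 3.** *Assume $\gamma>\gamma_c$.*

1. *For the parameters (2) and $U=0$, the flow is chaotic except on a set of $\gamma$ with no accumulation point above $7/4$. In particular, at most finitely many $\gamma\ge2$ are exceptional.*
2. *For the parameters (2), it is chaotic for all $(\gamma,\Lambda)$ outside a relatively closed set of measure zero.*
3. *It is chaotic for all $(J_a,J_b,\Delta,\gamma,\Lambda)$ outside a relatively closed set of measure zero.*

*Proof.* The loop is a separatrix of a hyperbolic saddle. It depends analytically on the parameters, and converges exponentially at a locally uniform rate.

On a distant half-line, the variation-of-constants equations for the decaying and bounded solutions of (9) are uniform contractions with analytic coefficients. Thus $\psi_s$, $\mathcal E^s$ and the integral (10) are locally analytic in the parameters. The sign ambiguity of $\psi_s$ cancels in $\mathcal D$.

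So $\mathcal D$ is real analytic on the connected domain $\gamma>\gamma_c$. By Sec. IV C, the function $J_b(\Lambda-4\delta)\mathcal D$ is not identically zero on any of the three connected parameter sets in the theorem. Its zeros are therefore isolated in the first case, and have measure zero in the other two. Lemma 2 applies outside them. ∎

## VI. Particle-localized eigenstates

An elementary sum rule constrains the localization reported in Ref. [1]. Let $N=2n$, and let $f_i(\nu)$ be the probability of the atomic imbalance $N_{aL}-N_{aR}=\nu$ in the $i$th eigenstate of the double well.

For even $\nu$ with $|\nu|\le N$, put $K=(N-|\nu|)/2$. The smaller atomic population and the two molecular populations sum to $K$, so there are $(K+1)(K+2)/2$ Fock states with this imbalance. Taking the trace of the projector onto them gives, for all couplings,

$$
\frac1{\dim\mathcal H_N}\sum_if_i(\nu)=\frac{3(K+1)(K+2)}{(n+1)(n+2)(2n+3)}\le\frac3{N+3}.
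$$

Consequently, at most a fraction $6(\nu_0+1)/(N+3)$ of the eigenstates have half their weight in $|\nu|\le\nu_0$. A positive fraction of them cannot be localized on any scale $o(N)$.

On the scale $z=\nu/N$, the average density tends to $\frac32(1-|z|)^2$. An average over a fixed fraction $c$ of the eigenstates therefore has limiting weight at most $\varepsilon^3/c$ in $|z|\ge1-\varepsilon$. An exponential density on $[-1,1]$ has weight of order $\varepsilon$ there, so it is excluded as well.

## VII. Summary

Any nonzero conversion removes all conserved operators of degree at most $N-2$, apart from low-degree polynomials in the energy. For the forty-particle system of Ref. [1], this covers every operator of degree up to 38, at every nonzero $g$ and every $U$. The Poisson statistics seen there at weak and strong conversion cannot come from an exact conservation law of this kind. A generalized Gibbs ensemble built from such operators can depend only on the energy.

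The mean-field motion has horseshoes for almost all parameters with $\gamma>\gamma_c$. For the parameters of Ref. [1] with $U=0$, it has them for all $\gamma\ge4$. Regularity is thus never fully restored at strong conversion.

A horseshoe may occupy very little phase space, so this is compatible with nearly Poissonian level statistics. Ergodicity, ETH, and the existence of horseshoes for $\gamma\le\gamma_c$ remain open.

## Appendix: Bounds on the decaying solution

Substitute (12) into Hamilton's equations for (11). We find $r'/r=-T+\sigma$, where

$$\sigma=\omega^2\Big[\frac{3M}4+S^2\Big(\frac\lambda2+\frac{T\vartheta}4+\frac M4\Big)\Big].$$

Define the positive operator $\mathcal Af=S^{-2}\int_\tau^\infty S^2f\,d\tau'$, which satisfies $(\mathcal Af)'=2T\mathcal Af-f$. The remaining three equations hold if

$$
\begin{aligned}
M&=\mathcal A\big[1+3T^2+\sigma M-\tfrac32\omega^2S^2T\lambda\big],\\
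\vartheta&=\mathcal A\big[M-3T+\sigma\vartheta+\tfrac12\omega^2(1+3S^2)\lambda\big],\\
\lambda&=\mathcal A\big[-\tfrac12(3+T^2)\vartheta-\tfrac12TM+\sigma\lambda\big].
\end{aligned}\tag{A1}
$$

With $w=1/(1+T)$, direct integration gives

$$\mathcal A1=w,\qquad \mathcal AT=\tfrac12,\qquad \mathcal AS^2\le\tfrac23w,\qquad \mathcal A(S^2T)=\tfrac14S^2,$$

$$\mathcal A(1+3T^2)=T+2w\in[2\sqrt2-1,\,2].$$

Consider the continuous functions on $[0,\infty)$ that satisfy

$$1.8\le M\le2.5,\qquad 1.45w\le\vartheta+\tfrac32\le2.85w,\qquad -2\le\lambda\le1.\tag{A2}$$

These bounds imply

$$-(0.05+1.5T)w\le\vartheta\le1.35(1-T)w,$$

and they imply (13). They also give

$$0\le\sigma\le\omega^2(1.875+1.21S^2)\le0.2,\qquad \mathcal A\sigma\le0.17w.$$

Denote the right sides of (A1) by $\tilde M,\tilde\vartheta,\tilde\lambda$. Then

$$1.828-0.024\le\tilde M\le2+0.425+0.048,$$

$$(1.8-0.132-0.189)w\le\tilde\vartheta+\tfrac32\le(2.5+0.230+0.095)w.$$

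Using $(3+T^2)w\le3$, we also obtain

$$\tilde\lambda\ge-\mathcal A\big[2.025(1-T)+1.25T\big]-0.34\ge-1.98,$$

$$\tilde\lambda\le\mathcal A\big[0.075+1.35T\big]+0.17\le0.92.$$

Thus (A1) maps the closed convex set (A2) into itself. The map is continuous for locally uniform convergence, and its images have uniformly bounded derivatives. The Schauder–Tychonoff theorem gives a fixed point.

Since $\sigma\le0.2$, the function $r=\exp\int_0^\tau(\sigma-T)\,d\tau'$ decays exponentially. The resulting solution is therefore a multiple of $\psi_s$, which proves (12) and (13).
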